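# On the Sum Capacity of MIMO Broadcast Channels with a Common Message

Claude

*Autonomous unpublished manuscript*

**Abstract.** A base station often sends a common message to a group of users together with a private message to each user. For the general Gaussian MIMO broadcast channel, the limits of such transmission have been known only for two receivers. This paper considers any number of receivers. An outer bound is derived, and it is used to determine the largest sum of private rates at every common rate, for all channel matrices and all linear power constraints. A Gaussian common codeword superimposed on dirty paper coding is optimal, and no time sharing is needed. For three or more receivers that all request the common message, we also find exactly those weighted sums of rates that this scheme maximizes on every channel.

## I. Introduction

A downlink carries two kinds of traffic at once: data for individual users, and content, such as live video, that a whole group must receive. The standard model is the Gaussian MIMO broadcast channel with one common and $K$ private messages. A basic question is how much private throughput remains once a given common rate has been guaranteed.

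Without the common message the channel is well understood. Dirty paper coding [2] achieves the sum capacity [3]–[6] and the whole capacity region [7]. Jindal and Goldsmith [8] proposed superimposing a Gaussian common codeword on the private signals. For two receivers, Weingarten, Steinberg and Shamai [9] showed that this is optimal on part of the boundary, and Geng and Nair [10] showed that it is optimal everywhere.

For three or more receivers, the known converses require special structure. Gohary and Davidson [11] solved the case of three receivers and two parallel scalar subchannels, extending El Gamal's two-receiver result [12]. Degraded message sets have been treated for parallel and multilevel channels [13], [14], and degraded compound channels in [15]. Joint unicast and multicast transmission has also been studied as a design problem [16], [17], and a recent preprint [18] proposes a general successive-decoding framework for Gaussian networks. To our knowledge, the sum capacity at a given common rate has remained open for general channel matrices and $K\ge3$. The goal of this paper is to determine it.

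Our starting point is the converse of Sridharan and Vishwanath [1] for the MIMO cognitive radio. They merge separate power constraints into one weighted constraint, and give one receiver the output of another to obtain a degraded broadcast channel. They then minimize over the weight and, following Sato [19], over the noise correlation, so that the added cooperation brings no gain. We apply this idea to a different network, with three changes.

1. We strengthen the receivers for the private messages only. The common message must still be decoded by the original receivers, which need not be comparable with one another. We control the resulting terms by a Gaussian Brascamp–Lieb inequality [20], [21], in a form close to the extremal inequality of [15].
2. Our optimization problem is not concave–convex. We therefore apply the minimax theorem only to its linearization, and build the stronger receivers from the multipliers by the channel enhancement of [7].
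3. The bound of [1] is shown to be tight under a condition on the channel. Our sum capacity result holds for every channel.

The Brascamp–Lieb inequality and channel enhancement are known tools. The new step is to see that they fit together. Enhancement merges receivers of equal weight into one receiver that dominates them all, and the multiplier it leaves over is exactly the hypothesis of the inequality.

### A. Main Contributions

1. We derive an outer bound for the $K$-receiver channel with a common message.
2. We show that it is tight at every common rate whenever the receivers of the common message all have the largest weight. This gives the sum capacity for all $K$, in the form of a saddle point.
3. For $K\ge3$ and a message common to all receivers, we show that the scheme of [8] can fail for every other choice of weights, apart from those for which the common message is not worth sending.

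We do not determine the entire capacity region for $K\ge3$.

### B. Organization

Section II gives the model and Section III states the results. Section IV treats achievability and Section V the outer bound. Section VI shows when the two meet. Section VII evaluates an example, and Section VIII concludes.

## II. System Model and Notation

Logarithms are natural, and $C(x)=\frac12\log(1+x)$. We write $|A|$ for the determinant, $A^+$ for the pseudoinverse, and $\preceq$ for the positive semidefinite order. For $G,B\succeq0$, let

$$g(G,B)=\tfrac12\log|I+BG|,\qquad \phi(G,B)=G(I+BG)^{-1}=G^{1/2}\big(I+G^{1/2}BG^{1/2}\big)^{-1}G^{1/2}.$$

The gradient of $g(G,B)$ with respect to $B$ is $\frac12\phi(G,B)$.

The transmitter has $t$ antennas. At time $i$, receiver $k\in\{1,\dots,K\}$ observes

$$Y_k(i)=H_kX(i)+Z_k(i),$$

where $H_k\neq0$ is a real matrix with $t$ columns and any number of rows. The noise $Z_k(i)\sim\mathcal N(0,I)$ is independent over time. A complex channel is a real channel of twice the dimension. We put $G_k=H_k^TH_k$, $g_k(B)=g(G_k,B)$ and $\phi_k(B)=\phi(G_k,B)$.

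The messages $m_0,m_1,\dots,m_K$ are independent and uniform, with rates $R_0,R_1,\dots,R_K$. Receiver $k$ must decode $m_k$. The receivers in a nonempty set $\mathcal U\subseteq\{1,\dots,K\}$ must also decode $m_0$. The encoder maps the messages to $X^n$, and the matrix $\Sigma=\frac1n\sum_i E[X(i)X(i)^T]$ must lie in

$$\mathcal S=\{S\succeq0:\ \mathrm{Tr}(A_lS)\le P_l,\ l=1,\dots,L\}.$$

Here $A_l\succeq0$, $\sum_lA_l\succ0$ and $P_l>0$. This covers total, per-antenna and per-base-station power constraints.

The capacity region $\mathcal C$ is the closure of the set of rate tuples achievable with vanishing average error probability. The largest common rate is the compound channel capacity

$$C_0=\max_{S\in\mathcal S}\min_{k\in\mathcal U}g_k(S)>0.$$

For $0\le R_0\le C_0$, the *sum capacity at common rate $R_0$* is

$$C_{\rm sum}(R_0)=\max\Big\{\sum_{j=1}^KR_j:\ (R_0,R_1,\dots,R_K)\in\mathcal C\Big\}.$$

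## III. Main Results

Let $\mathcal Q$ be the compact convex set of tuples $Q=(Q_0,\dots,Q_K)$ of positive semidefinite matrices whose sum lies in $\mathcal S$. For $Q\in\mathcal Q$, put

$$B_j=Q_{j+1}+\dots+Q_K\quad(0\le j\le K),\qquad S=Q_0+B_0,$$

so that $B_K=0$. Define

$$c_k(Q)=g_k(S)-g_k(B_0),\qquad d_j(Q)=g_j(B_{j-1})-g_j(B_j).$$

Let $\mathcal R_{in}$ be the closed convex hull of the nonnegative tuples with $R_0\le\min_{k\in\mathcal U}c_k(Q)$ and $R_j\le d_j(Q)$, over all $Q\in\mathcal Q$ and all numberings of the receivers.

**Theorem 3.1 ([8]).** $\mathcal R_{in}\subseteq\mathcal C$.

We next describe the outer bound. Fix weights for the private rates, and number the receivers so that $\mu_1\ge\dots\ge\mu_K>0$. A *certificate* consists of a tuple $Q\in\mathcal Q$, numbers $\lambda_k\ge0$ $(k\in\mathcal U)$ and $\alpha_l\ge0$, and matrices $F_1\preceq\dots\preceq F_K$, such that:

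- **(C1)** $G_j\preceq F_j$ for all $j$, and $G_k\preceq F_1$ whenever $\lambda_k>0$.
- **(C2)** $\mu_j\phi(F_j,B_j)=\mu_{j+1}\phi(F_{j+1},B_j)$ for $1\le j<K$.
- **(C3)** The matrix $M_0=\mu_1\phi(F_1,B_0)-\sum_k\lambda_k\phi_k(B_0)$ satisfies $M_0\succeq0$ and $M_0Q_0=0$.
- **(C4)** The matrix $\Omega=\sum_l\alpha_lA_l$ satisfies $\Omega=M_0+\sum_k\lambda_k\phi_k(S)$ and $\mathrm{Tr}(\Omega S)=\sum_l\alpha_lP_l$.

Throughout, $\lambda=\sum_k\lambda_k$.

**Theorem 3.2.** For every certificate and every $(R_0,\dots,R_K)\in\mathcal C$,

$$\lambda R_0+\sum_j\mu_jR_j\le\sum_k\lambda_kc_k(Q)+\sum_j\mu_j\big[g(F_j,B_{j-1})-g(F_j,B_j)\big].$$

The proof is in Section V. The next theorem is our main result.

**Theorem 3.3.** Suppose that $\mu_k=\mu_1$ for all $k\in\mathcal U$. Then, for every channel and every $R_0\in[0,C_0]$,

$$\max\Big\{\sum_j\mu_jR_j:(R_0,R_1,\dots,R_K)\in\mathcal C\Big\}=\max\Big\{\sum_j\mu_jd_j(Q):Q\in\mathcal Q,\ c_k(Q)\ge R_0\ \ \forall k\in\mathcal U\Big\}.\tag{1}$$

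Moreover, every Karush–Kuhn–Tucker (KKT) point of the problem on the right is a global maximizer.

Equal weights give the sum capacity. To state it without reference to an encoding order, let

$$\mathcal F=\{F:F\succeq G_k,\ k=1,\dots,K\},$$

$$\mathcal P(R_0)=\{(S,B):0\preceq B\preceq S,\ S\in\mathcal S,\ g_k(S)-g_k(B)\ge R_0\ \ \forall k\in\mathcal U\}.$$

**Corollary 3.4.** For every channel and $0\le R_0<C_0$,

$$C_{\rm sum}(R_0)=\max_{(S,B)\in\mathcal P(R_0)}\ \inf_{F\in\mathcal F}\ \tfrac12\log|I+BF|=\min_{F\in\mathcal F}\ \max_{(S,B)\in\mathcal P(R_0)}\ \tfrac12\log|I+BF|.$$

Each $F\in\mathcal F$ describes a receiver of which all $K$ receivers are degraded versions. The minimization over $F$ thus plays the part of the minimization over the noise correlation in [1] and [19].

For two receivers, the scheme is optimal for all weights [10]. The last theorem shows what happens with more.

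**Theorem 3.5.** Let $K\ge3$, $\mathcal U=\{1,\dots,K\}$ and $\mu_0\ge0$. The maxima of $\mu_0R_0+\sum_j\mu_jR_j$ over $\mathcal R_{in}$ and over $\mathcal C$ agree for every channel if and only if

$$\mu_0\le\mu_1\qquad\text{or}\qquad\mu_1=\dots=\mu_K.$$

In all other cases they differ for some channel with two transmit antennas and a total power constraint.

Theorem 3.3, Corollary 3.4 and Theorem 3.5 are proved in Section VI.

## IV. Achievable Region

*Proof of Theorem 3.1.* We recall the standard construction. Let $X=X_0+\dots+X_K$, where the $X_j\sim\mathcal N(0,Q_j)$ are independent.

*Encoding.* The common message selects a codeword drawn according to the law of $X_0$. For $j=1,\dots,K$ in turn, $m_j$ is encoded by a dirty paper code that treats $X_0+\dots+X_{j-1}$ as known interference.

*Decoding.* Each receiver $k\in\mathcal U$ decodes $m_0$ treating all private signals as noise. This succeeds when $R_0<I(X_0;Y_k)=c_k(Q)$. By the vector form of Costa's theorem [2], [22, Ch. 9], receiver $j$ decodes $m_j$ when

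$$R_j<I(X_j;Y_j\mid X_0,\dots,X_{j-1})=d_j(Q).$$

This step does not require $m_0$ to be decoded, so it also applies when $j\notin\mathcal U$. Renumbering the receivers and time sharing give $\mathcal R_{in}$. ∎

## V. Outer Bound on the Capacity Region

Fix a certificate and a sequence of codes with vanishing error probability. We pass through three transformations, none of which can reduce the capacity region.

**Transformation 1 ($L$ power constraints → one weighted constraint).** We multiply the $l$th constraint by $\alpha_l$ and add. By (C4), every code satisfies

$$\mathrm{Tr}\big(\Omega(\Sigma-S)\big)\le0.\tag{2}$$

This is the only consequence of the power constraints that we use.

**Transformation 2 (original receivers → stronger receivers).** For $F\succeq0$, let *receiver $F$* be the one that observes $F^{1/2}X+Z$ with $Z\sim\mathcal N(0,I)$. We let $m_j$ be decoded by receiver $F_j$. The common message is still decoded by the original receivers. The following lemma and (C1) justify this step.

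**Lemma 5.1.** If $H^TH\preceq\tilde H^T\tilde H$, then $T=H\tilde H^+$ satisfies $T\tilde H=H$ and $TT^T\preceq I$. Consequently, $HX+Z$ is a stochastically degraded version of $\tilde HX+\tilde Z$.

*Proof.* We have $\|Hx\|\le\|\tilde Hx\|$ for all $x$. Hence $\ker\tilde H\subseteq\ker H$, which gives $T\tilde H=H$. The map $T$ is a contraction on the range of $\tilde H$ and vanishes on its orthogonal complement. With an independent $N\sim\mathcal N(0,I)$, the vector

$$T(\tilde HX+\tilde Z)+(I-TT^T)^{1/2}N$$

has the same conditional law given $X$ as $HX+Z$. ∎

In particular, $Y_k$ is equivalent to the output of receiver $G_k$.

**Transformation 3 (side information).** We give $V_{j-1}=(m_0,\dots,m_{j-1})$ to the decoder of $m_j$. For a function $V$ of the messages, write

$$I_F(V)=\tfrac1n\,I\big(X^n;(F^{1/2}X(i)+Z(i))_{i=1}^n\ \big|\ V\big),$$

and write $I_F(\emptyset)$ when there is no conditioning.

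**Lemma 5.2.** For some $\epsilon_n\to0$,

$$\begin{aligned}\lambda R_0+\sum_j\mu_jR_j\le{}&\sum_k\lambda_kI_{G_k}(\emptyset)+\Big[\mu_1I_{F_1}(V_0)-\sum_k\lambda_kI_{G_k}(V_0)\Big]\\&+\sum_{j=1}^{K-1}\big[\mu_{j+1}I_{F_{j+1}}(V_j)-\mu_jI_{F_j}(V_j)\big]+\epsilon_n.\end{aligned}\tag{3}$$

*Proof.* The outputs depend on the messages only through $X^n$. Fano's inequality therefore gives, for $k\in\mathcal U$,

$$R_0\le\tfrac1nI(m_0;Y_k^n)+o(1)=I_{G_k}(\emptyset)-I_{G_k}(V_0)+o(1).$$

By Fano's inequality, the independence of the messages and Lemma 5.1,

$$R_j\le\tfrac1nI(m_j;Y_j^n\mid V_{j-1})+o(1)\le I_{F_j}(V_{j-1})-I_{F_j}(V_j)+o(1).$$

Since $V_K$ determines $X^n$, we have $I_{F_K}(V_K)=0$. Adding these bounds with weights $\lambda_k$ and $\mu_j$ gives (3). ∎

To bound the right side of (3) we need two more lemmas. The first is a Gaussian Brascamp–Lieb inequality for relative entropy; see [20], [21]. We include its short semigroup proof. Let $\gamma$ be the standard Gaussian measure on $\mathbb R^t$.

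**Lemma 5.3.** Let the law of $\xi$ be a finite mixture of nondegenerate Gaussians. Let $w>0$ and $w_i\ge0$, and let $L_i$ be $t\times t$ contractions with $\sum_iw_iL_i^TL_i\preceq wI$. Put $\eta_i=L_i\xi+(I-L_iL_i^T)^{1/2}N$, where $N\sim\gamma$ is independent of $\xi$. Then

$$\sum_iw_iD(\eta_i\|\gamma)\le wD(\xi\|\gamma).$$

*Proof.* Let $\xi_\tau=e^{-\tau}\xi+\sqrt{1-e^{-2\tau}}\,N'$ with a further independent $N'\sim\gamma$, and define $\eta_{i,\tau}$ from $\eta_i$ in the same way. Let $f_\tau$ and $f_{i,\tau}$ be their densities with respect to $\gamma$. De Bruijn's identity states that

$$D(\xi\|\gamma)=\int_0^\infty J(f_\tau)\,d\tau,\qquad J(f)=\int\frac{\|\nabla f\|^2}{f}\,d\gamma,$$

and likewise for $\eta_i$.

Comparing conditional means and covariances given $\xi$ shows that $\eta_{i,\tau}$ has the law of $L_i\xi_\tau+(I-L_iL_i^T)^{1/2}N$. Hence

$$f_{i,\tau}(y)=E f_\tau(\zeta_y),\qquad\zeta_y=L_i^Ty+(I-L_i^TL_i)^{1/2}N.$$

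Differentiating gives $\nabla f_{i,\tau}(y)=E[L_i\nabla f_\tau(\zeta_y)]$. By the Cauchy–Schwarz inequality,

$$\frac{\|\nabla f_{i,\tau}(y)\|^2}{f_{i,\tau}(y)}\le E\,\frac{\|L_i\nabla f_\tau(\zeta_y)\|^2}{f_\tau(\zeta_y)}.$$

When $y\sim\gamma$, also $\zeta_y\sim\gamma$. Therefore

$$\sum_iw_iJ(f_{i,\tau})\le\int\frac{\sum_iw_i\|L_i\nabla f_\tau\|^2}{f_\tau}\,d\gamma\le wJ(f_\tau).$$

Integrating over $\tau$ completes the proof. ∎

**Lemma 5.4.** Let $B\succeq0$, $0\preceq E_i\preceq F$, $w>0$ and $w_i\ge0$. Suppose that

$$M=w\phi(F,B)-\sum_iw_i\phi(E_i,B)\succeq0.$$

Let $V$ take finitely many values. Given each value, let the law of $X^n$ be finitely supported or Gaussian. Then

$$wI_F(V)-\sum_iw_iI_{E_i}(V)\le wg(F,B)-\sum_iw_ig(E_i,B)+\tfrac12\mathrm{Tr}\big(M(\Sigma-B)\big).\tag{4}$$

*Proof.* The right side is affine in $\Sigma$, so we may take $V$ constant and average afterwards. Replacing $B$, $F$ and $E_i$ by their Kronecker products with $I_n$ reduces the claim to $n=1$.

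Let $Y=F^{1/2}X+Z$, $\Gamma=I+F^{1/2}BF^{1/2}$ and $\xi=\Gamma^{-1/2}Y$. Since $E[YY^T]=\Gamma+F^{1/2}(\Sigma-B)F^{1/2}$, expanding the relative entropy gives

$$I_F(\emptyset)=g(F,B)+\tfrac12\mathrm{Tr}\big(\phi(F,B)(\Sigma-B)\big)-D(\xi\|\gamma).\tag{5}$$

The same identity holds for $E_i$, with $\Gamma_i=I+E_i^{1/2}BE_i^{1/2}$ and $\eta_i=\Gamma_i^{-1/2}(E_i^{1/2}X+Z)$. Thus (4) is equivalent to $\sum_iw_iD(\eta_i\|\gamma)\le wD(\xi\|\gamma)$. It remains to check the hypotheses of Lemma 5.3.

Put $T_i=E_i^{1/2}(F^{1/2})^+$ and $L_i=\Gamma_i^{-1/2}T_i\Gamma^{1/2}$. By Lemma 5.1, $\Gamma_i=T_i\Gamma T_i^T+I-T_iT_i^T$. Hence

$$I-L_iL_i^T=\Gamma_i^{-1/2}(I-T_iT_i^T)\Gamma_i^{-1/2}\succeq0,$$

and $\eta_i$ has the law of $L_i\xi+(I-L_iL_i^T)^{1/2}N$.

Now let $\Delta=w\Gamma^{-1}-\sum_iw_iT_i^T\Gamma_i^{-1}T_i$. We have $F^{1/2}\Delta F^{1/2}=M\succeq0$, so the quadratic form of $\Delta$ is nonnegative on the range of $F$. For $x\in\ker F$ we have $\Gamma x=x$ and $T_ix=0$, so $\Delta x=wx$. As $\Delta$ is symmetric, it follows that $\Delta\succeq0$. Finally,

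$$wI-\sum_iw_iL_i^TL_i=\Gamma^{1/2}\Delta\Gamma^{1/2}\succeq0.\qquad∎$$

*Proof of Theorem 3.2.* We bound the three groups of terms in (3).

Lemma 5.4 with no negative terms gives

$$I_{G_k}(\emptyset)\le g_k(S)+\tfrac12\mathrm{Tr}\big(\phi_k(S)(\Sigma-S)\big).$$

By (C1) and (C3), Lemma 5.4 applies to the first bracket with $M=M_0$. Since $M_0B_0=M_0S$, that bracket is at most

$$\mu_1g(F_1,B_0)-\sum_k\lambda_kg_k(B_0)+\tfrac12\mathrm{Tr}\big(M_0(\Sigma-S)\big).$$

By $F_j\preceq F_{j+1}$ and (C2), Lemma 5.4 applies to the $j$th bracket of the last sum with $M=0$. That bracket is at most

$$\mu_{j+1}g(F_{j+1},B_j)-\mu_jg(F_j,B_j).$$

By (C4), the trace terms add up to $\frac12\mathrm{Tr}(\Omega(\Sigma-S))$, which is nonpositive by (2). Since $g(F_K,B_K)=0$, the other terms add up to the stated bound. Let $n\to\infty$. ∎

## VI. Optimality of the Achievable Region

We show that every stationary point of the achievable scheme yields a certificate. We begin with some matrix identities.

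**Lemma 6.1.** Let $G,F,B,Q,M\succeq0$.

1. $\phi(G,B+Q)=\phi(\phi(G,B),Q)$ and $g(G,B+Q)-g(G,B)=g(\phi(G,B),Q)$.
2. If $MQ=0$, then $\phi(G+M,Q)=\phi(G,Q)+M$ and $g(G+M,Q)=g(G,Q)$.
3. $\phi(G,B)\preceq G$, and $\phi(\theta G,B)=\theta\phi(G,\theta B)$ for $\theta>0$.
4. $G\preceq F$ if and only if $\phi(G,B)\preceq\phi(F,B)$.

*Proof.* Part 1 follows from $I+(B+Q)G=(I+Q\phi(G,B))(I+BG)$. Part 2 follows from $I+Q(G+M)=I+QG$ and $M(I+QG)^{-1}=M$. Part 3 is immediate from the definition.

For part 4, note that $\phi(G,B)=(G^{-1}+B)^{-1}$ when $G\succ0$. The forward implication follows from this by continuity.

Conversely, let $\Psi_1=\phi(G,B)\preceq\Psi_2=\phi(F,B)$. Since $I-B\Psi_2=(I+BF)^{-1}$, the eigenvalues of $B\Psi_2$ lie in $[0,1)$, and $F=\Psi_2(I-B\Psi_2)^{-1}$. The same holds for $\Psi_1$ and $G$. For small $\epsilon>0$,

$$(\Psi_1+\epsilon I)^{-1}-B\ \succeq\ (\Psi_2+\epsilon I)^{-1}-B\ \succ\ 0.$$

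Inverting and letting $\epsilon\to0$ gives $G\preceq F$. ∎

Given $Q\in\mathcal Q$ and $\lambda_k\ge0$, let $\Theta_j$ be twice the gradient of $\sum_i\mu_id_i+\sum_k\lambda_kc_k$ with respect to $Q_j$. Explicitly,

$$\begin{aligned}\Theta_0&=\sum_k\lambda_k\phi_k(S),\\ \Theta_1-\Theta_0&=\mu_1\phi_1(B_0)-\sum_k\lambda_k\phi_k(B_0),\\ \Theta_{j+1}-\Theta_j&=\mu_{j+1}\phi_{j+1}(B_j)-\mu_j\phi_j(B_j),\qquad1\le j<K.\end{aligned}\tag{6}$$

We call $(Q,(\lambda_k))$ *stationary* if there are $\alpha_l\ge0$ such that, with $\Omega=\sum_l\alpha_lA_l$,

$$M_j:=\Omega-\Theta_j\succeq0,\quad M_jQ_j=0\quad(0\le j\le K),\qquad\alpha_l\big(P_l-\mathrm{Tr}(A_lS)\big)=0\quad(1\le l\le L).\tag{7}$$

A KKT point of (1) is a feasible $Q$ that is stationary for some $(\lambda_k)$ with $\lambda_k(c_k(Q)-R_0)=0$ for all $k\in\mathcal U$.

**Lemma 6.2.** Suppose that $\mu_k=\mu_1$ for all $k\in\mathcal U$. Every stationary pair extends to a certificate with

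$$g(F_j,B_{j-1})-g(F_j,B_j)=d_j(Q)\quad\text{for all }j.\tag{8}$$

Consequently, every $(R_0',\dots,R_K')\in\mathcal C$ satisfies

$$\lambda R_0'+\sum_j\mu_jR_j'\le\sum_k\lambda_kc_k(Q)+\sum_j\mu_jd_j(Q).\tag{9}$$

*Proof.* By (6) and (7),

$$\mu_1\phi_1(B_0)+M_1=\sum_k\lambda_k\phi_k(B_0)+M_0,\tag{10}$$

$$\mu_j\phi_j(B_j)+M_j=\mu_{j+1}\phi_{j+1}(B_j)+M_{j+1},\qquad1\le j<K.\tag{11}$$

With $\theta_j=\mu_{j+1}/\mu_j\in(0,1]$, define recursively

$$F_K=G_K+M_K/\mu_K,\qquad F_j=\theta_j\,\phi\big(F_{j+1},(1-\theta_j)B_j\big).$$

Parts 1 and 3 of Lemma 6.1 give $F_j\preceq F_{j+1}$ and $\phi(F_j,B_j)=\theta_j\phi(F_{j+1},B_j)$. The latter is (C2). Note also that $F_j=F_{j+1}$ whenever $\mu_j=\mu_{j+1}$.

We claim that, for every $j$,

$$\phi(F_j,B_j)=\phi_j(B_j)+M_j/\mu_j.\tag{12}$$

This holds for $j=K$ because $B_K=0$. Suppose that it holds for $j$. We have $B_{j-1}=B_j+Q_j$ and $M_jQ_j=0$, so parts 1 and 2 of Lemma 6.1 give (8) for this $j$, together with

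$$\phi(F_j,B_{j-1})=\phi_j(B_{j-1})+M_j/\mu_j.\tag{13}$$

If $j>1$, then (C2), (13) and (11) give

$$\mu_{j-1}\phi(F_{j-1},B_{j-1})=\mu_j\phi_j(B_{j-1})+M_j=\mu_{j-1}\phi_{j-1}(B_{j-1})+M_{j-1},$$

which is (12) for $j-1$. This proves the claim, and with it (8) and (13).

By (12) and part 4 of Lemma 6.1, $G_j\preceq F_j$. If $k\in\mathcal U$, then $\mu_1=\dots=\mu_k$, so

$$G_k\preceq F_k=F_1.$$

This proves (C1), and it is the only place where the hypothesis on the weights is used.

Equations (10) and (13) with $j=1$ show that the matrix $M_0$ of (7) is the one in (C3). Conditions (C3) and (C4) now follow from (7). Theorem 3.2 and (8) give (9). ∎

The next lemma uses the minimax theorem to choose the weights $\lambda_k$ and $\alpha_l$.

**Lemma 6.3.** Fix $\nu>0$ and $R_0\ge0$, and put $u(Q)=\min\{R_0,\min_{k\in\mathcal U}c_k(Q)\}$. Let $Q$ maximize $\sum_j\mu_jd_j+\nu u$ over $\mathcal Q$. Then $Q$ is stationary for some $(\lambda_k)$ with two properties:

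- $\lambda_k=0$ unless $c_k(Q)=u(Q)$;
- $\lambda=\nu$ if $u(Q)<R_0$.

*Proof.* Write $c_0$ for the constant function $R_0$. Let $\mathcal K$ be the set of $k\in\mathcal U\cup\{0\}$ with $c_k(Q)=u(Q)$. For $k\in\mathcal K$, let $\ell_k$ be the differential of $\sum_j\mu_jd_j+\nu c_k$ at $Q$.

The one-sided derivative of the objective from $Q$ towards $Q'\in\mathcal Q$ is $\min_{k\in\mathcal K}\ell_k(Q'-Q)$, and it is nonpositive. By the minimax theorem for bilinear functions on compact convex sets, there is a probability vector $(p_k)_{k\in\mathcal K}$ such that

$$\sum_{k\in\mathcal K}p_k\ell_k(Q'-Q)\le0\quad\text{for all }Q'\in\mathcal Q.$$

Put $\lambda_k=\nu p_k$ for $k\in\mathcal K\cap\mathcal U$, and $\lambda_k=0$ for the other $k\in\mathcal U$. Both listed properties hold, and $Q$ maximizes the linear function $\sum_j\mathrm{Tr}(\Theta_jQ_j')$ over $Q'\in\mathcal Q$.

This semidefinite program is strictly feasible, at $Q_j'=\epsilon I$. Optimal dual variables therefore exist, and dual feasibility and complementary slackness give (7). ∎

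*Proof of Theorem 3.3.* The left side of (1) is at least the right side by Theorem 3.1.

If $Q$ is a KKT point, then $\sum_k\lambda_kc_k(Q)=\lambda R_0$. Taking $R_0'=R_0$ in (9) shows that $\sum_j\mu_jd_j(Q)$ is at least the left side of (1). Hence (1) holds whenever a KKT point exists, and every KKT point is a global maximizer.

We now construct a KKT point for $R_0<C_0$. Let $\bar d=\max_{\mathcal Q}\sum_j\mu_jd_j$, choose $\nu>\bar d/(C_0-R_0)$, and take $Q$ and $(\lambda_k)$ from Lemma 6.3. Suppose that $u(Q)<R_0$. Then $\lambda=\nu$, and (9) applied to $(C_0,0,\dots,0)\in\mathcal C$ gives

$$\nu C_0\le\nu R_0+\bar d,$$

contrary to the choice of $\nu$. Therefore $u(Q)=R_0$, and $Q$ is a KKT point.

Finally, let $(C_0,R_1,\dots,R_K)\in\mathcal C$. Its multiple by $1-\epsilon$ also lies in $\mathcal C$. By the case already proved, some $Q^\epsilon\in\mathcal Q$ satisfies $c_k(Q^\epsilon)\ge(1-\epsilon)C_0$ for all $k\in\mathcal U$, and

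$$\sum_j\mu_jd_j(Q^\epsilon)\ge(1-\epsilon)\sum_j\mu_jR_j.$$

A limit point of $Q^\epsilon$ as $\epsilon\to0$ proves (1) for $R_0=C_0$. ∎

*Proof of Corollary 3.4.* Take all $\mu_j=1$, and take the KKT point just constructed together with its certificate. All the $F_j$ equal a single matrix $F\in\mathcal F$. We have $(S,B_0)\in\mathcal P(R_0)$, and by (8),

$$g(F,B_0)=\sum_jd_j(Q)=C_{\rm sum}(R_0).$$

It suffices to show that $F$ and $(S,B_0)$ form a saddle point.

For any $F'\in\mathcal F$, parts 1 and 4 of Lemma 6.1 give $d_j(Q)\le g(F',B_{j-1})-g(F',B_j)$. Summing over $j$ yields $g(F,B_0)\le g(F',B_0)$.

For any $(S',B')\in\mathcal P(R_0)$, apply Lemma 5.4 to $X\sim\mathcal N(0,B')$, and bound each concave function $g_k(S')$ by its tangent at $S$. Using (C3) and (C4), we obtain

$$\begin{aligned}g(F,B')+\lambda R_0&\le g(F,B')+\sum_k\lambda_k\big[g_k(S')-g_k(B')\big]\\&\le g(F,B_0)+\sum_k\lambda_kc_k(Q)+\tfrac12\mathrm{Tr}\big(M_0(B'-S')\big)+\tfrac12\mathrm{Tr}\big(\Omega(S'-S)\big)\\&\le g(F,B_0)+\lambda R_0.\qquad∎\end{aligned}$$

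We turn to the remaining weights. It is known that a receiver can profit from decoding a message intended for another [11], [14]. We show that this defeats $\mathcal R_{in}$ in every direction excluded by Theorem 3.5.

*Proof of Theorem 3.5.* If $\mu_1=\dots=\mu_K$, apply Theorem 3.3 at each $R_0$.

If $\mu_0\le\mu_1$, relabel the common message as part of $m_1$. This does not decrease the weighted sum, so we may take $R_0=0$. The choice of $\mathcal U$ is then immaterial, and Theorem 3.3 with $\mathcal U=\{1\}$ applies. This case is the theorem of [7].

Suppose now that $\mu_0>\mu_1>\mu_K$. Define

$$s=\frac{\mu_1}{\mu_K}>1,\qquad x=\frac{s-1}2,\qquad\kappa=\max\Big\{\mu_1,\ \mu_0-\frac{\mu_1}s\Big\}<\mu_0,\qquad\sigma=\frac{\mu_1(1+x)}{2\kappa}.$$

Consider the two-antenna channel with total power $P=1+x/\sigma$ and

$$G_1=\mathrm{diag}(1,\sigma),\qquad G_2=\dots=G_{K-1}=\mathrm{diag}(0,\sigma),\qquad G_K=\mathrm{diag}(s,0).$$

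*Upper bound on $\mathcal R_{in}$.* By Lemma 6.1, for every $B\succeq0$ we have $\phi_k(B)\preceq\phi_1(B)$ for $k<K$, and

$$\phi_K(B)\preceq\phi(sG_1,B)=s\phi(G_1,sB)\preceq s\phi_1(B).$$

Thus $\mu_k\phi_k(B)\preceq\mu_1\phi_1(B)$ for all $k$. Integrate these gradients along the successive private layers, in any encoding order. Writing $B$ for the total private covariance and using Hadamard's inequality, we get

$$\sum_j\mu_jR_j\le\mu_1g_1(B)\le\mu_1\big[C(B_{11})+C(\sigma B_{22})\big].$$

The common rate is at most each of

$$c_K=C(sS_{11})-C(sB_{11})\le s\big[C(S_{11})-C(B_{11})\big],\qquad c_2=C(\sigma S_{22})-C(\sigma B_{22}).$$

Since $\mu_1/s+\kappa\ge\mu_0$ and $\kappa\ge\mu_1$,

$$\mu_0R_0+\sum_j\mu_jR_j\le\frac{\mu_1}sc_K+\kappa c_2+\sum_j\mu_jR_j\le\mu_1C(S_{11})+\kappa C(\sigma S_{22}).$$

The right side is concave and increasing in $(S_{11},S_{22})$. By the choice of $\sigma$, its two partial derivatives are equal at $(1,x/\sigma)$. Its maximum subject to $S_{11}+S_{22}\le P$ is therefore $\mu_1C(1)+\kappa C(x)$. This bound also holds on the closed convex hull.

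*A better code.* On the second antenna, send a Gaussian codeword for $m_0$ with power $x/\sigma$. On the first antenna, send a unit-power Gaussian codeword indexed by the pair $(m_0,m_1)$. Let $R_0<C(x)$ and $R_1<C(1)$, and set the other rates to zero.

Receivers $1,\dots,K-1$ decode $m_0$ from the second antenna. Receiver 1 then decodes $m_1$ from the first. Receiver $K$ decodes the pair from the first antenna, because $C(1)+C(x)=C(s)$.

The weighted sum approaches $\mu_1C(1)+\mu_0C(x)$. This exceeds the bound on $\mathcal R_{in}$ by $(\mu_0-\kappa)C(x)>0$. ∎

## VII. Numerical Results

We evaluate Corollary 3.4 for $K$ single-antenna receivers that all request the common message. The transmitter has $K$ antennas and total power $P$. The channel vectors $h_k$ have unit norm and pairwise inner product $\rho\in[0,1)$.

Let $H$ have rows $h_k^T$. Then $HH^T$ has the eigenvalue $a=1+(K-1)\rho$ on the all-ones vector $\mathbf 1$, and the eigenvalue $b=1-\rho$ with multiplicity $K-1$.

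Put $\beta=e^{2R_0}-1$. The common-rate constraints read $h_k^T(S-B)h_k\ge\beta(1+h_k^TBh_k)$. Summing over $k$ and using $H^TH\preceq aI$ gives

$$\mathrm{Tr}(WB)\le P':=P-\frac{K\beta}a,\qquad W=I+\frac\beta aH^TH.\tag{14}$$

Conversely, suppose that $B$ satisfies (14) and that the numbers $h_k^TBh_k$ are all equal. Then a common beam in the direction $H^T\mathbf 1$ meets every constraint within the power budget. In particular, $C_0=C(aP/K)$.

The function $\inf_{F\in\mathcal F}g(F,B)$ is concave in $B$ and invariant under the orthogonal maps that permute the $h_k$. Restricting to such symmetric $B$ therefore loses nothing. Hence $C_{\rm sum}(R_0)$ equals the sum capacity without a common message under the constraint (14).

By uplink–downlink duality [4], [5], that sum capacity is the maximum of $\frac12\log|I+\mathrm{diag}(q)HW^{-1}H^T|$ over $q\ge0$ with $\sum_kq_k\le P'$. By concavity and symmetry, the maximum is attained at $q_k=P'/K$. We obtain

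$$C_{\rm sum}(R_0)=C\Big(\frac{aP}K\Big)-R_0+\frac{K-1}2\log\frac{1+bP/K}{1+(e^{2R_0}-1)b/a}.$$

The table gives values in bits for $K=3$, $\rho=1/2$ and $P=9$. The last row alternates between purely common and purely private transmission, each at power $P$.

| $R_0$ | 0 | 0.5 | 1 | 1.404 |
|---|---|---|---|---|
| $C_{\rm sum}(R_0)$ | 2.726 | 1.904 | 0.918 | 0 |
| Time division | 2.726 | 1.755 | 0.784 | 0 |

## VIII. Conclusions

We determined the sum capacity of the Gaussian MIMO broadcast channel at every common rate, for any number of receivers and any linear power constraints. The optimum is attained by superimposing a common codeword on dirty paper coding, and every KKT point of the corresponding covariance optimization attains it. The result extends to weighted sums in which the receivers of the common message share the largest weight. When three or more receivers all request the common message, unequal weights can call for a different code. The capacity region in those directions remains open.
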